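\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\re}{{\mathrm{re}}}
\newcommand{\ima}{{\mathrm{im}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
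\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}

\title{Abel's theorem and Welschinger invariants\\ of real cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the recursive formula of Itenberg,
Kharlamov, and Shustin for purely real Welschinger invariants of real Del
Pezzo surfaces of degree $\ge3$. A rational curve with prescribed tangencies
to a line of a cubic surface is encoded by a trivialization of a line bundle
on a hyperelliptic curve. All the reducible degenerations in the recursion,
reduced or not, are then handled by one application of the implicit function
theorem.

\medskip\noindent{\bf MSC2020}: Primary 14N10. Secondary 14P05, 14N35.

\medskip\noindent{\bf Keywords}: Welschinger invariants, Caporaso--Harris
formula, cubic surfaces, conic bundles, Pell--Abel equation.
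\end{abstract}

\begin{flushright}
{\it \dots one should study the masters and not the pupils.}\\
{\sc\small N.~H.~Abel}
\end{flushright}

\section{Introduction}

This paper is concerned with the signed count of real rational curves through
real points of a real cubic surface $\Sigma$. The main result of \cite{IKS}
computes this count by a recursion of Caporaso--Harris type, in which the
points are moved one at a time onto a real line $E\subset\Sigma$. Del Pezzo
surfaces of higher degree are reached by blowing down, and the theorems of
\cite{IKS} on positivity, asymptotics, and congruences are applications of
the recursion. Our purpose is to give a simpler proof of the recursion
(Theorem~\ref{main} and Corollary~\ref{cor}, section~\ref{secRF}).

The difficulty is that the limit curves contain multiple conics, in
particular multiples of the two conics tangent to $E$. The proof in
\cite{IKS} imports from Shoval and Shustin \cite{SS} the description of the
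limit curves and the tropical analysis of their deformations. It then reads
the signs from nine types of deformation labels. The sequel \cite{IKS2}
follows the same method. The absolute invariants can also be computed by other
formulas. Brugall\'e \cite{Br} uses floor diagrams, relying on Li's
degeneration formula and on \cite{SS}, and another route is provided by
Solomon's real WDVV relations \cite{HoS,Ch}.

We proceed differently. The line $E$ is a bisection of a conic bundle
$\Sigma\to B$, so a rational curve $C$ in $\Sigma$ has a double cover
$C\times_BE$. Given the map $C\to B$, the tangency and point conditions say
that a certain line bundle on this cover, with some pairs of points glued, is
trivial. When $E$ splits off, the trivializing section vanishes on exactly one
component of the limit cover. The multiple conics disappear from the picture:
a tangent conic of multiplicity $l$ becomes an ordinary node, at which the
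section has order $l+1$. Every node of order $j$ contributes one equation
$\zeta^j=\mathrm{const}$ (Proposition~\ref{leaves}), and a real solution
contributes the sign $(-\sign\zeta)^{j-1}$ (Lemma~\ref{signs}). We use no
statement of \cite{IKS} or \cite{SS}, no patchworking, and no degeneration
formula. Beyond textbook material we need only the basic facts on genus zero
stable maps recalled in section~\ref{secPre}.

Several ingredients are borrowed. The specialization of points and the
dimension counts follow Caporaso and Harris \cite{CH} and Vakil \cite{Va}. The
setting, the shape of the final induction, and the idea of
Lemma~\ref{phi} come from \cite{IKS}. The link between Pell's equation and
divisors on hyperelliptic curves is due to Abel \cite{Ab}; it is combined with
degenerations in \cite{Ge}. Twisting a line bundle by a component of a
degenerate fiber, and the resulting equations at the nodes, are familiar from
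the theory of double ramification loci \cite{FaP,HS}.

\section{Welschinger invariants}\label{secW}

Let $\Sigma$ be a smooth real cubic surface and $F$ the non-orientable
component of $\R\Sigma$. The other component, if there is one, is a sphere.
Fix a conjugation invariant class $\phi\in H_2(\Sigma\setminus F;\Z/2\Z)$. The
main examples are $\phi=0$ and $\phi=\phi_F=[\R\Sigma\setminus F]$.

Let $C$ be a real nodal rational curve whose normalization has a real circle
mapped to $F$. This circle cuts the normalization into halves $C_\pm$. The
{\it weight} of $C$ is
$$\wt(C)=(-1)^{s(C)+C_+\circ\,\phi},$$
where $s(C)$ is the number of solitary nodes. Equivalently, $s(C)$ is the
number of interior points of $C_+$ mapped to $\R\Sigma$; at these points $C_+$
is transversal to $\R\Sigma$. For the union of two conjugate imaginary lines
we use the same formula, with $C_+$ one of the lines. The invariant
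$W_\phi(\Sigma,D)$ of \cite{W,IKS} is the sum of the weights of the real
rational curves in $|D|$ through $-K_\Sigma D-1$ generic points of $F$.

\begin{lemma}\label{phi}
Let real rational curves $C(\eps)$, with real circles in $F$, converge to an
effective cycle $Z$ as $\eps\to0$. Write $Z=Z_++\conj Z_+$, where $Z_+$ is a
sum of components of $Z$ and of halves, bounded in $F$, of components of $Z$.
Then $C_+(\eps)\circ\phi=Z_+\circ\phi$ for small $\eps$.
\end{lemma}

\begin{proof}
Pass to a limit stable map. The discs $C_+(\eps)$ converge to a union of
components and half-components of its domain, and the image of this union is
one possible $Z_+$. Any other choice is obtained by replacing some pieces by
their conjugates, which does not change the intersection with $\phi$.
\end{proof}

\section{Recursive formula via Abel's theorem}

\subsection{Preliminaries}\label{secPre}

Let $E\subset\Sigma$ be a real line with $\R E\subset F$, and put
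$Q=-(K_\Sigma+E)$. The pencil $|Q|$ defines a real conic bundle
$\pi:\Sigma\to B\simeq\PP^1$ with five reducible fibers. We write $Q(z)$ for
the fiber through $z$. The map $E\to B$ has degree $2$; let $\iota$ be its
involution and $Q',Q''$ the fibers over its branch points. As in
\cite[Sections 3.1 and 3.2]{IKS}, the surface is taken in general position, so
that $Q'$ and $Q''$ are smooth. We call $Q',Q''$ and the ten lines in the
fibers {\it special curves}. They meet $E$ in twelve distinct {\it special
points}.

Projection from a line of $\Sigma$ skew to $E$ gives a retraction
$x:\Sigma\to E$, which need not be real. Let $X$ be the class of its fibers.
Classically, $(\pi,x):\Sigma\to B\times E$ is the contraction of five lines
$L_1,\dots,L_5$, one in each reducible fiber $L_k+L'_k$. Put $b_k=L_k\cap E$.
The classes $Q,X,L_1,\dots,L_5$ form a basis of the Picard group, and
\begin{equation}\label{classes}
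E+\textstyle\sum_kL_k=Q+2X,\qquad XE=XQ=XL'_k=1,\qquad XL_k=0 .
\end{equation}

For a finitely supported sequence $\alpha=(\alpha_1,\alpha_2,\dots)$ of
non-negative integers, put $\|\alpha\|=\sum\alpha_j$, $I\alpha=\sum j\alpha_j$,
and $\alpha!=\prod\alpha_j!$. Let $\theta_j$ be the $j$-th basis sequence, and
call $\alpha$ {\it odd} if $\alpha_j=0$ for all even $j$. Put
$$\binom{\alpha}{\alpha^{(0)},\dots,\alpha^{(m)}}=
\frac{\alpha!}{\alpha^{(0)}!\cdots\alpha^{(m)}!\,(\alpha-\sum_i\alpha^{(i)})!}\,.$$

We use two facts on stable maps of genus zero \cite{FP}. First, an algebraic
family of such maps to a projective variety, given over a punctured curve,
extends over the puncture after a finite base change. Second, near a map
without automorphisms, the moduli space of stable maps to $\PP^1$ is smooth and
carries a universal curve. This curve has equations $\xi_i\eta_i=\tau_i$ at
the nodes, where the $\tau_i$ are part of a coordinate system.

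\medskip\noindent{\bf The double cover.}
Let $g:C\to B$ be a map of a curve, and let $\cL$ be a line bundle on $C$. Put
$\widetilde C=C\times_BE$, with projections $\rho:\widetilde C\to C$ and
$w:\widetilde C\to E$. Put $V=H^0(E,\cO(1))$. A linear form is determined by
its restriction to a subscheme of length two. Hence
$\pi_*\cO_E(1)=V\otimes\cO_B$, and
$$H^0(\widetilde C,\,w^*\cO(1)\otimes\rho^*\cL)=V\otimes H^0(C,\cL).$$
This identity also holds in families. Thus a section $H$ is a family of linear
forms $H_a$ on $E$, indexed by $a\in C$.

\begin{lemma}\label{dict}
Let $C$ be smooth, and suppose that the zero scheme of $H$ is finite and
contains no fiber of $\rho$. Then there is a unique map $f:C\to\Sigma$ such
that $\pi f=g$ and $xf(a)$ is the zero of $H_a$. It satisfies
$(xf)^*\cO(1)\simeq\cL$ and
$$\rho_*\dv H=f^*\big(E+\textstyle\sum_kL_k\big),$$
the zero of $H$ over a point $a$ of this divisor being $(a,xf(a))$. Every map
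$f$ whose image is not contained in $E\cup\bigcup L_k$ arises in this way.
\end{lemma}

\begin{proof}
A nowhere zero section of $V\otimes\cL$ is the same as a map $C\to E$ with an
identification of the pull-back of $\cO(1)$ with $\cL$. The norm
$\prod_{\pi(w)=g(a)}H_a(w)$ is the pull-back of the equation of the image of
$E$ in $B\times E$. The total transform of this image is $E+\sum L_k$.
\end{proof}

\begin{lemma}\label{local}
Let $\tau(\sigma)$ vanish to order $r\ge1$ at $0$. Let $H$ be a holomorphic
function on the surface germ $\xi\eta=\tau(\sigma)$ with zero set
$\{\eta=\sigma=0\}$, and let $j$ be the order of its restriction to
$\{\xi=\sigma=0\}$. Then $H=\eta^j\cdot(\text{unit})$. In particular, $H$
vanishes to order $jr$ along its zero set.
\end{lemma}

\begin{proof}
Let $\nu$ be the order of $H$ along its zero set. The order of $\eta$ there is
$r$. The surface is normal, so $H^r/\eta^\nu$ is a unit. Restriction to the
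other branch gives $\nu=jr$, and hence $H/\eta^j$ is a unit.
\end{proof}

\subsection{Families of rational curves on $\Sigma$}\label{secFam}

Let $f:\PP^1\to\Sigma$ be the normalization of a rational curve $\Gamma\ne E$.
The points of $f^{-1}(E)$ are its {\it contact points}. Denote their number by
$k=k(\Gamma)$, and put $d=d(\Gamma)=\Gamma Q$. We call $\Gamma$
{\it horizontal} if $d>0$ and {\it vertical} otherwise. Since
$-K_\Sigma=Q+E$ is ample, $d+k\ge1$. The curves with $d+k=1$ are the special
curves and the lines skew to $E$.

A {\it configuration} is a finite set of points, some varying in $E$ and the
others in $\Sigma$. The degrees of all curves considered will be bounded, so
``generic'' refers to a dense Zariski open set of configurations.

\begin{lemma}\label{generic}
A rational curve $\Gamma\ne E$ contains at most $d+k-1$ points of a generic
configuration. Only finitely many curves in each class attain this bound, and
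they have the following properties.
\begin{enumerate}
\item[(1)] No non-trivial first order deformation of $f$ preserves the orders
of contact with $E$ and the incidences with these $d+k-1$ points.
\item[(2)] The curve is nodal, and it is smooth along $E$ and at these points.
\item[(3)] If $d+k\ge2$, it misses any finite set fixed before the choice of
these points.
\item[(4)] If $d>0$, then $\pi f$ is unramified at the contact points, at the
preimages of these points, and over the images of the special curves.
\end{enumerate}
\end{lemma}

\begin{proof}
The first order deformations of $f$ that preserve the contact orders, taken
modulo reparameterization, are the sections of
$$\cN=f^*T_\Sigma(-\log E)\big/T_{\PP^1}(-\log f^{-1}(E)).$$
This sheaf has rank one and degree $d+k-2$. At a contact point it is locally
free, with fiber the tangent line of $E$.

Suppose that $\Gamma$ contains $N$ points of the configuration. Consider the
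space of curves with the same class and contact orders, with $N$ corresponding
marked points. Its evaluation map is dominant on a component containing $f$.
By generic smoothness, the sections of $\cN/\text{torsion}$ take arbitrary
values at the $N$ marked points. Hence $N\le d+k-1$.

Assume equality. If $N=0$, all the claims are clear from the list above. If
$N>0$, then $\cN$ has no torsion, so $f$ is an immersion off $E$ and
$\cN\simeq\cO(N-1)$. This gives (1). It also shows that the space is smooth at
$f$ and that evaluation is \'etale there. So the number of curves is finite,
and $f$ with its marked points is a generic member of its family. It remains
to see that each degeneracy is destroyed by some section of $\cN$.

The sections of $\cN$ have no common zero. Thus a generic member misses a
given finite set and is transversal to a given curve. This proves (3), and (4)
except at the contact points. There we may assume $d\ge2$, so that
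$\deg\cN\ge1$. Take coordinates $(t,y)$ on $\Sigma$, with $t$ pulled back from
$B$ and $E=\{y=0\}$, and write $f=(t(u),u^j)$. A section with a simple zero at
$u=0$ changes $t'(0)$. Hence $t'(0)\ne0$, and (4) follows.

Vertical curves are smooth, so in (2) we may assume $d>0$. By (4), $f$ is an
immersion. If $k\ge2$, then $\deg\cN\ge1$, so any two contact points move
independently and have distinct images. An immersed rational curve of degree
at most $3$ in $\PP^3$ is nodal. For larger degree, either $k\ge1$ or $d\ge4$,
and a point with $r$ branches forces $d\ge r$. So $\deg\cN\ge1$ in the
presence of two tangent branches, and $\deg\cN\ge2$ in the presence of three
concurrent branches. A section vanishing on all but one of these branches at
the point in question destroys the singularity.
\end{proof}

Let $D$ be a divisor class and $I(\alpha+\beta)=DE$. Let $\bp^\flat\subset E$
consist of $\|\alpha\|$ points, $\alpha_j$ of which are assigned the order $j$.
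A rational curve in $|D|$ has {\it type} $(D,\alpha,\beta)$ if it has a contact
of the assigned order at each point of $\bp^\flat$ and, for every $j$, exactly
$\beta_j$ further contacts of order $j$. The latter are called {\it free}. We
count such curves through a set $\bp^\sharp\subset\Sigma\setminus E$ of
$$n=DQ+\|\beta\|-1$$
points. For generic $\bp^\flat\cup\bp^\sharp$ they attain the bound of
Lemma~\ref{generic}.

In the real case we take $\bp^\flat\subset\R E$ and $\bp^\sharp\subset F$. A
real curve has type $(D,\alpha,\beta^\re,\beta^\ima)$, where
$\beta=\beta^\re+2\beta^\ima$, if $\beta^\re$ describes its real free contacts
and $\beta^\ima$ its pairs of conjugate ones.

\subsection{Deformation diagrams: roots}\label{secRoots}

Fix a type $(D,\alpha,\beta)$ with $n>0$, and let
$\bp^\sharp=\bz\cup\{p(\eps)\}$. Here $p(\eps)$ is an algebraic arc transversal
to $E$ at $p=p(0)$. We assume that $\bp^\flat\cup\bz\cup\{p(\eps)\}$ is
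generic both for $\eps=0$ and for small $\eps>0$.

For small $\eps>0$ the curves to be counted form finitely many continuous
families, called {\it leaves}. Mark on them the contact points and the points
over $\bz$. After a substitution $\eps=\sigma^\mu$, with $\mu$ sufficiently
divisible, each leaf becomes a holomorphic family of stable maps $f_\sigma$
over a disc.

\begin{lemma}\label{roots}
The limit $f_0$ has one of the following two forms.

{\rm(I)} It is the normalization of a curve of type
$(D,\alpha+\theta_j,\beta-\theta_j)$ through $\bz$, with the new fixed contact
at $p$.

{\rm(R)} Its domain has a component $\widehat E$ mapped isomorphically to $E$.
The rest of the domain consists of the following pieces, attached to
$\widehat E$ at distinct points different from $p$.
\begin{enumerate}
\item[(R1)] Normalizations of horizontal curves of types
$(D^{(i)},\alpha^{(i)},\beta^{(i)})$, each through
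$n_i=D^{(i)}Q+\|\beta^{(i)}\|-1\ge1$ points of $\bz$ and attached at one of its
free contacts.
\item[(R2)] Cyclic covers of some fibers $Q(z)$, $z\in\bz$, totally ramified
over the two points of $Q(z)\cap E$ and attached at one of them.
\item[(R3)] Similar covers of some fibers $Q(q)$, $q\in\bp^\flat$, of degree
equal to the order of $q$ and attached at $\iota q$.
\item[(R4)] Trees attached at special points. Their images are the lines of
some set $\Lambda$ of special lines, each with multiplicity one, and cycles
$l'Q'$ and $l''Q''$ with $l',l''\ge0$.
\end{enumerate}
The pieces (R1), (R2) partition $\bz$, and the pieces (R1), (R3) use disjoint
subsets of $\bp^\flat$. The free contacts of $f_\sigma$ converge bijectively,
with the same orders, to the free contacts of the pieces (R1), (R2) other than
the attaching points.
\end{lemma}

\begin{proof}
Let $a$ be the multiplicity of $E$ in the limit cycle. Let $A$ run over the
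components of the domain that are neither contracted nor mapped into $E$. Let
$\Gamma_A$ be the image of $A$, let $d_A$ be the degree of $A$ over $B$, and
let $k_A$ be the number of points of $A$ over $E$. Let $Y$ run over the
connected components of $f_0^{-1}(E)$. The incidence graph of the $A$'s and
the $Y$'s is a forest with $\sum k_A$ edges, so
$$\textstyle\sum_A(k_A-1)\le\#\{Y\}-1.$$

At most $a$ of the $Y$'s cover $E$. Any other $Y$ is mapped to a point. The
part of $f_\sigma$ near it has positive intersection with $E$, so such a $Y$
contains a contact mark. If $c$ of the fixed contact marks lie on these $Y$'s,
then $\#\{Y\}\le a+c+\|\beta\|$.

Let $\cP$ consist of $\bz$, the corresponding $c$ points of $\bp^\flat$, and
also $p$ if $a=0$. Then $\cP\subset\bigcup\Gamma_A$. Since $\sum d_A=DQ-2a$,
Lemma~\ref{generic} gives
$$\#\cP\le\sum_A\big(d(\Gamma_A)+k(\Gamma_A)-1\big)\le\sum_A(d_A+k_A-1)
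\le n+c-a .$$
But $\#\cP=n+c$ if $a=0$, and $\#\cP=n+c-1$ otherwise. Hence $a\le1$ and all
the inequalities are equalities. This has four consequences.
\begin{itemize}
\item The forest is a tree. So the $A$'s do not meet off $f_0^{-1}(E)$, and by
stability no component is contracted to a point outside $E$.
\item The $\Gamma_A$ partition $\cP$, contain no other point of the
configuration, and attain the bound of Lemma~\ref{generic}.
\item If $A\to\Gamma_A$ has degree greater than one, then $\Gamma_A$ is
vertical and the cover is totally ramified over $E$.
\item Each $Y$ mapped to a point carries exactly one contact mark, and all the
free contact marks occur in this way.
\end{itemize}

By Lemma~\ref{generic}(3), the images of two distinct $A$'s can meet on $E$
only if both are the same special curve, and then $k_A=1$ for both. If a $Y$
mapped to a point met several $A$'s, these would therefore be all the $A$'s
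and $Y$ would be the only $Y$. This is impossible, because the limit curve
contains $p$. So such a $Y$ meets only one $A$, and by stability it is a single
marked point.

If $a=0$, the domain is thus irreducible, and we get (I). Here a multiple
cover does not occur, since $DQ=0$ and $n>0$ force $D=Q$.

If $a=1$, each $A$ meets the $Y$ containing $\widehat E$ exactly once. By
stability, this $Y$ has contracted components only over special points. This
gives (R), except for the multiplicities of the lines. Let a special line $L$
have multiplicity $a_L\ge0$, and let $L'$ be the other line of its fiber. A
small circle in $\widehat E$ around a point bounds a disc in the domain of
$f_\sigma$, which contains whatever splits off at that point. The intersection
numbers of these discs with $L$ are
\begin{equation}\label{discs}
1-a_L\ \text{ for the disc at }L\cap E,\qquad
a_{L'}\ \text{ for the disc at }L'\cap E .
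\end{equation}
They are non-negative, so $a_L\le1$.
\end{proof}

A {\it root of type} (I) is a curve as in (I). A {\it root of type} (R) is a
collection of marked pieces (R1)--(R3) with their attaching points, together
with $\Lambda,l',l''$. We require that it distribute the points and the free
contacts as in Lemma~\ref{roots} and have total class $D$. The inner structure
of the trees (R4) is not recorded. Every leaf has a root.

For a root of type (R), denote the pieces (R1) and (R2) by
$f_i:C_i\to\Sigma$, $1\le i\le h$, their attaching points by $q_i$, and their
contact orders at $q_i$ by $j_i$. For a piece (R2) put $D^{(i)}=j_iQ$,
$\beta^{(i)}=2\theta_{j_i}$, and $n_i=1$. Lemma~\ref{generic}(1) holds for such
a piece too, since its sheaf $\cN$ is trivial. If $\alpha^{(0)}$ lists the
degrees of the pieces (R3), the condition on the class reads
\begin{equation}\label{total}
D=E+\sum_{i=1}^hD^{(i)}+\sum_{L\in\Lambda}L+(I\alpha^{(0)}+l'+l'')Q .
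\end{equation}
Finally, put
$$j_{h+1}=l'+1,\qquad j_{h+2}=l''+1 .$$

\subsection{Deformation diagrams: leaves}\label{secLeaves}

Fix a root of type (R). Discard the pieces (R3), (R4) and project to $B$. This
gives a stable map
$$g_0:C_0=\widehat E\cup C_1\cup\dots\cup C_h\to B.$$
The $C_i$ keep their marks. The mark of a point $q\in\bp^\flat$ not used by
the $C_i$ is placed on $\widehat E$: at $\iota q$ if $q$ is used in (R3), and
at $q$ otherwise. We also mark the point $o_p\in\widehat E$ over $p$.

Each component on which $g_0$ is non-constant has a mark over $\bz\cup\{p\}$
at which $g_0$ is unramified. Each of the other components has one node, one
mark over $\bz$, and one contact mark. So $g_0$ has no automorphisms, even if
these are allowed to permute the free contact marks.

Let $M$ be the germ of deformations $g$ of $g_0$ in which the marks of
$\bp^\flat\cup\bz$ keep their images in $B$. These conditions are transversal
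already on the stratum where all nodes persist: move the mark, or, for a piece
(R2), move the constant value of $g$. So $M$ is smooth, and it has the
following coordinates:
\begin{itemize}
\item the smoothing parameters $\tau_1,\dots,\tau_h$ of the nodes;
\item the values $\tau_{h+1},\tau_{h+2}$ of $g$ at the two critical points
coming from $\widehat E$, measured in local coordinates centered at $\pi(Q')$
and $\pi(Q'')$;
\item the value $g(o_p)$;
\item coordinates $\by$ on $M_1\times\dots\times M_h$, extended to $M$, where
$M_i$ is the analogous germ for the map $\pi f_i$ with its marks and $q_i$.
\end{itemize}
With $d_i=D^{(i)}Q$, we have
\begin{equation}\label{dimM}
\dim M_i=2d_i-2+\|\beta^{(i)}\|=d_i-1+n_i .
\end{equation}
A leaf with the given root defines a path in $M$, because $o_p$ is the only
point of its limit over $p$.

\begin{proposition}\label{leaves}
There are constants $\kappa_1,\dots,\kappa_{h+2}\in\C^*$ with the following
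property. Along every leaf with the given root the limits
$\zeta_e=\lim_{\eps\to0+}\tau_e/\eps^{1/j_e}$ exist, and they define a
bijection from the set of these leaves to the set of solutions of
\begin{equation}\label{binom}
\zeta_e^{\,j_e}=\kappa_e,\qquad e=1,\dots,h+2 .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: a line bundle.}
Take $\mu$ divisible by all $j_e$. Let $S$ be the space of triples
$(\sigma,\zeta,\by)$ with $\zeta\in(\C^*)^{h+2}$ and $\sigma,\by$ small. Map
it to $M$ by
$$\tau_e=\zeta_e\sigma^{\mu/j_e},\qquad g(o_p)=\pi(p(\sigma^\mu)).$$
Let $\cC\to S$ be the induced family of curves, and put
$\widetilde\cC=\cC\times_BE$.

Over $\sigma=0$, the fiber of $\widetilde\cC$ consists of the double covers
$\widetilde C_i$ and of the two components of $\widehat E\times_BE$, namely
the diagonal $\Delta$ and the graph $\nabla$ of $\iota$. The $\widetilde C_i$
are smooth by Lemma~\ref{generic}(4), and each meets $\Delta$ and $\nabla$
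once. The curves $\Delta$ and $\nabla$ meet over the two critical points of
$\widehat E\to B$. Near these points $g=u^2+\tau_e$, so $\widetilde\cC$ is
given by $(w-u)(w+u)=\tau_e$. Thus $\Delta$ contains $h+2$ nodes, and all of
them have the same form
$$\xi_e\eta_e=\tau_e,\qquad\Delta=\{\eta_e=0\}.$$
Since
\begin{equation}\label{twist}
\eta_e^{\,j_e}=\zeta_e^{\,j_e}\,\sigma^\mu\,\xi_e^{-j_e},
\end{equation}
there is a Cartier divisor $T$ on $\widetilde\cC$, supported on the curves
$\Delta$, with equation $\eta_e^{j_e}$ at these nodes and $\sigma^\mu$ at the
other points of $\Delta$.

Next we define a divisor $Z$, a combination of disjoint sections of
$\widetilde\cC\to S$. Lift each contact mark to the section on which $w$ is
close to the corresponding contact point of the root, and give it its contact
order as multiplicity. A mark on $\widehat E$ is thereby lifted to $\nabla$ if
it comes from (R3), and to $\Delta$ otherwise. Further, $w^{-1}(b_k)$ is a
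disjoint union of sections, because $g_0$ is unramified over $\pi(b_k)$. Add to
$Z$ the following ones:
\begin{itemize}
\item those passing over the points of $f_i^{-1}(L_k)$, $1\le i\le h$;
\item the one meeting $\Delta$, if $L_k\notin\Lambda$;
\item the one meeting $\nabla$, if $L'_k\in\Lambda$.
\end{itemize}
By (\ref{total}), we have added $DL_k$ sections. The map $\rho$ is \'etale
along $Z$ and injective on its support.

Let $\cL$ be a line bundle on $\cC$ of degree $D^{(i)}X$ on $C_i$ and of total
degree $DX$. Put
$$\cM=w^*\cO(1)\otimes\rho^*\cL\otimes\cO(-Z-T).$$

It remains to build in the point conditions. For
$z\in\bz\cup\{p(\sigma^\mu)\}$, let $o_z$ be the corresponding mark, and let
$\ell_z\in V$ be a non-zero form vanishing at $x(z)$, holomorphic in $\sigma$.
Then $\ell_z$ generates $w^*\cO(1)\otimes\cO(-T)$ along both lifts of $o_z$.
For $z\in\bz$ this holds because $z\notin E\cup\bigcup L_k$. For
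$z=p(\sigma^\mu)$, the form does not vanish along the lift meeting $\nabla$,
and it vanishes to order exactly $\mu$ along the lift meeting $\Delta$, since
the arc is transversal to $E$. So the fibers of $\cM$ at the two lifts are
both identified with the fiber of $\cL$ at $o_z$.

Glue the two lifts, for every $z$. We obtain a family $\widehat\cC\to S$ of
connected nodal curves with a line bundle $\widehat\cM$. We write
$\widehat C_i$ for the image of $\widetilde C_i$. For $\sigma\ne0$, a section
of $\widehat\cM$ on a fiber is a section $H$ of $w^*\cO(1)\otimes\rho^*\cL$
that vanishes on $Z$ and has $H_{o_z}$ proportional to $\ell_z$ for all $z$.

\smallskip
{\it Step 2: the leaves are the arcs $(\sigma,\zeta(\sigma),\by(\sigma))$ with
$\by(0)=0$ over which $\widehat\cM$ is trivial.}
Take such an arc and a trivialization $H$. For $\sigma\ne0$ we have
$\dv H=Z$. Lemma~\ref{dict} gives a map $f_\sigma$ through $\bp^\sharp$ with
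the prescribed contacts. Its degrees on $Q,X,L_k$ are those of $D$, so it has
class $D$. At $\sigma=0$, the section $H$ defines $f_i$ on $C_i$, because it has
the divisor and the point conditions of $f_i$. On $\widehat E$ it defines the
identity map to $E$, because it vanishes on $\Delta$ and not on $\nabla$. So
$E$ occurs once in the limit cycle, and $f_\sigma$ is birational onto its
image. Thus $f_\sigma$ is a leaf.

Conversely, take a leaf with the given root, and let $\cC$ now denote the
family over the $\sigma$-disc induced from $M$. The map $xf_\sigma$ is defined
on $\cC$ except at the points where the pieces (R3), (R4) were contracted.
These are smooth points of $\cC$, so $(xf_\sigma)^*\cO(1)$ and the section $H$
of Lemma~\ref{dict} extend over them. The extended bundle has the same degrees
as $\cL$, so it is isomorphic to $\cL$.

On $\widehat E$, the section $H$ is the equation of the diagonal multiplied by
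a factor $G$ pulled back from $\widehat E$. The order of $G$ at a point is the
$X$-degree of the piece contracted there, as one sees by counting the nearby
preimages of a general point of $E$. Hence $H|_\nabla$ has orders $l'+1$ and
$l''+1$ at the two points of $\Delta\cap\nabla$. So at the $e$-th node of
$\Delta$, for every $e$, the order of $H$ on the other branch is $j_e$.

By Lemma~\ref{dict} and (\ref{discs}), $\dv H=Z+\nu\Delta$ for some $\nu>0$.
Since $G(p)\ne0$, the form $H_{o_p}$ is a unit times $\ell_{p(\sigma^\mu)}$,
and therefore $\nu=\mu$. No $\tau_e$ vanishes identically along the leaf; for
$e>h$ this is Lemma~\ref{generic}(4). Lemma~\ref{local} now shows that
$\tau_e$ has order $\mu/j_e$ and that $\dv H=Z+T$. So the leaf lifts to an arc
in $S$, and $H$ trivializes $\widehat\cM$ over it.

This argument also shows that the root of a leaf can be read from $g_0$, the
$f_i$, the divisor $Z$, and the orders of the $\tau_e$. Hence the leaf built
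from an arc has the given root. Distinct arcs give distinct leaves, by the
remark on automorphisms of $g_0$.

\smallskip
{\it Step 3: triviality at $\sigma=0$, $\by=0$.}
The section attached to $f_i$ by Lemma~\ref{dict} trivializes $\widehat\cM$ on
$\widehat C_i$. Let $\lambda$ be the number of lines $L'_k$ in $\Lambda$. By
(\ref{classes}) and (\ref{total}), the degree of $\cM$ on $\nabla$ is
$$1+(1+\lambda+I\alpha^{(0)}+l'+l'')-(I\alpha^{(0)}+\lambda)-(l'+l''+2)=0 .$$
The total degree is $D(Q+2X-E-\sum L_k)=0$, so the degree on $\Delta$ is zero
as well. Thus $\widehat\cM$ is trivial on $\Delta$. It is also trivial on the
connected curve $\nabla\cup\bigcup\widehat C_i$, since each $\widehat C_i$
meets $\nabla$ once.

Away from the nodes, use $\sigma^\mu$ as a generator of $\cO(-T)$ on the first
of these two curves and $1$ on the second. The two restrictions of
$\widehat\cM$ then do not depend on $\zeta$; fix a trivialization of each. The
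two curves meet at the $h+2$ nodes and at the glued point over $o_p$. The
bundle is trivial exactly when the ratio of the trivializations is the same at
all these points. Over $o_p$ the ratio does not depend on $\zeta$. At the
$e$-th node it is a non-zero constant times $\zeta_e^{j_e}$, by (\ref{twist}).
So the condition of triviality is a system (\ref{binom}).

\smallskip
{\it Step 4: each solution lies on exactly one arc.}
The curve $\widehat C_i$ has arithmetic genus $d_i-1+n_i$. The $h+2$ connected
curves $\Delta,\nabla,\widehat C_1,\dots,\widehat C_h$ are joined at $2h+3$
points. By (\ref{dimM}), the fibers of $\widehat\cC$ have genus
$$\gamma=\textstyle\sum_i\dim M_i+h+2=\dim S-1.$$

Let $s_0=(0,\zeta,0)$, where $\zeta$ solves (\ref{binom}). Near $s_0$, the
condition that the trivialization extends is given by $\gamma$ holomorphic
equations $\Theta=0$. Indeed, take a sufficiently ample relative divisor $A$.
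After any base change, the sections of $\widehat\cM$ form the kernel of the map
of vector bundles $H^0(\widehat\cM(A))\to H^0(\widehat\cM(A)|_A)$. At $s_0$ its
kernel and cokernel have dimensions $1$ and $\gamma$. Splitting off an
invertible block leaves a column $\Theta$ of $\gamma$ functions.

Let $(0,\dot\zeta,\dot\by)$ be in the kernel of $d\Theta$ at $s_0$. Then
$\widehat\cM$ is trivial over the corresponding first order deformation.
Restrict a trivialization to the deformed $\widehat C_i$. By Lemma~\ref{dict},
it defines a first order deformation of $f_i$ that preserves all contact and
point conditions. (The deformed map to $B\times E$ lifts to $\Sigma$, since it
still passes through the blown up points and $g$ is unramified there.) By
Lemma~\ref{generic}(1), this deformation is trivial, so $\dot\by=0$. Step~3
then shows that $\dot\zeta$ preserves (\ref{binom}), so $\dot\zeta=0$.

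By the implicit function theorem, $\{\Theta=0\}$ is a single arc parameterized
by $\sigma$.
\end{proof}

\subsection{Real leaves and their weights}

Now let all the data be real, and consider real leaves of type
$(D,\alpha,\beta^\re,\beta^\ima)$ with $\alpha$ and $\beta^\re$ odd. Their
roots are real, that is, invariant under conjugation. The free contacts do not
collide in the limit, so each is real exactly when its limit is. From now on,
a real root is assumed to have the prescribed $\beta^\re$ and $\beta^\ima$.

\begin{lemma}\label{typeI}
A real root of type (I) has exactly one real leaf, and this leaf has the same
weight as the root.
\end{lemma}

\begin{proof}
This is clear for $D=Q$, so let $DQ>0$. The order $j$ of contact at $p$ is odd.
Release this contact point. As evaluation is \'etale, its position $a\in E$ is
a coordinate on the resulting family of curves. By Lemma~\ref{generic}(4), near
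$p$ these curves are graphs $y=(t-a)^jU(t,a)$, where $U$ is a real unit and
$E=\{y=0\}$. For real $a$, the graph contains a real point $(t,y)$ if and only
if $y^{1/j}=(t-a)U^{1/j}$. This equation has exactly one small solution $a$.
The root is nodal, so the weight is unchanged.
\end{proof}

Consider a real root of type (R). Each $f_i$ is the only piece through some
real point, so $f_i$ and $q_i$ are real. Let $\beta^{(0)}\le\beta^\re$ list the
degrees of the pieces (R2). Call an index $e$ {\it real} if $e\le h$, or if
$e>h$ and $Q',Q''$ are real. If $Q',Q''$ are conjugate, then $l'=l''$.

Let $Q_+$ be a half of a smooth fiber $Q(q)$, $q\in\R E$. By Lemma~\ref{phi}
and the connectedness of $\R E$, the number $Q_+\circ\phi$ does not depend on
$q$. Put
\begin{equation}\label{chi}
\chi=(-1)^{E_+\circ\,\phi\,+\,(I\alpha^{(0)}+I\beta^{(0)})\,Q_+\circ\,\phi}.
\end{equation}
Let $\omega$ be the product of $\chi$, the weights of the pieces (R1), and the
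weights of the real lines and of the pairs of conjugate lines in $\Lambda$.

\begin{lemma}\label{signs}
The sum of the weights of the real leaves of a real root of type (R) is zero
if $j_e$ is even for some real $e$. Otherwise it equals $\omega$ if $Q',Q''$
are real, and $(l'+1)\omega$ if they are conjugate.
\end{lemma}

\begin{proof}
We choose the $\tau_e$ compatibly with conjugation, in a way specified below.
By Proposition~\ref{leaves}, a leaf is then real if and only if $\zeta_e\in\R$
for all real $e$ and, when $Q',Q''$ are conjugate,
$\zeta_{h+2}=\overline{\zeta}_{h+1}$. The constants $\kappa_e$ satisfy the same
relations. We claim that a real leaf $C$ has weight
\begin{equation}\label{weight}
\wt(C)=\delta\,\omega\prod_{e\ \mathrm{real}}(-\sign\zeta_e)^{j_e-1},
\end{equation}
where $\delta=(-1)^{(l'Q'_++l''Q''_+)\circ\,\phi}$ if $Q',Q''$ are real, and
$\delta=1$ otherwise.

The claim implies the lemma. The sum of $(-\sign\zeta)^{j-1}$ over the real
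solutions of $\zeta^j=\kappa$ is $1$ for odd $j$ and $0$ for even $j$. If all
real $j_e$ are odd, then $\delta=1$. In the conjugate case there are $l'+1$
choices of $\zeta_{h+1}$.

The factors in (\ref{weight}) that involve $\phi$ are given by
Lemma~\ref{phi}, since $Q\circ\phi=2Q_+\circ\phi=0$. It remains to count,
modulo $2$, the interior points of $C_+$ mapped to $\R\Sigma$. On $\widehat E$
and on the pieces (R1), away from the attaching points, the leaf converges to a
real immersion. There we find just the solitary nodes of the pieces (R1). The
attaching points are of four kinds.

\smallskip
(a) {\it A non-real point.} The contribution modulo $2$ is the intersection of
the attached cycle with $\R\Sigma$. For a line $L$ it is
$s(L\cup\overline L)$. For a multiple of a non-real fiber it is zero.

\smallskip
(b) {\it A real point with a vertical piece, where $E\to B$ is unramified.} The
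corresponding disc of $C$ is mapped by $g$ with degree one onto a disc in $B$.
So its non-real points have non-real images, and the contribution is zero. This
agrees with (\ref{weight}), since $j_e$ is odd for a piece (R2).

\smallskip
(c) {\it The point $q_e$ of a piece (R1).} Put $j=j_e$, and take real
coordinates $(t,y)$ on $\Sigma$ as in Lemma~\ref{generic}. Both branches of
$C_0$ are unramified over $B$. So near the node the universal curve is a double
cover of the $t$-disc, given by $v^2=(t-a)^2-4\tau$ with $a,\tau$ real
functions on $M$. Equivalently,
$$t=a+\xi+\eta,\qquad\xi\eta=\tau ,$$
where $\widehat E=\{\eta=0\}$. We take $\tau_e=\tau$. By Lemma~\ref{local},
$y=\eta^jU$ on the leaf, with $U$ a real unit.

A non-real point has real $t$ only if $\xi=\overline\eta$, which requires
$\tau>0$. In that case such points of $C_+$ form the half-circle
$\eta=\sqrt\tau\,e^{i\vartheta}$, $0<\vartheta<\pi$, or its conjugate. At its
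ends $y$ is real, and along it $\arg y$ changes monotonically by $j\pi$. So the
contribution is $j-1$ if $\tau>0$, and zero if $\tau<0$.

\smallskip
(d) {\it A real point $Q'\cap E$ or $Q''\cap E$.} Put $j=j_e$. Trivialize $\pi$
over $\R$ near this fiber and complete the square. This gives real coordinates
$t$ on the base and $v\in\PP^1$ on the fiber in which $E=\{t=v^2\}$. We use
this $t$ to define $\tau=\tau_e$. On the disc in question the leaf is
$$t=u^2+\tau,\qquad v=P/R,$$
where $P,R$ are real holomorphic functions of $(u,\sigma)$ without common
zeros for $\sigma\ne0$. At $\sigma=0$ we have $(P,R)=(uG,G)$, where $G$ has
order $j-1$. For $\sigma\ne0$ the disc misses $E$, so $P^2-tR^2$ has no zeros.
Lemma~\ref{local}, applied on the double cover $w^2=t$, gives
\begin{equation}\label{pell}
P\pm wR=(u\pm w)^jU_\pm,\qquad P^2-tR^2=(-\tau)^jU_+U_- ,
\end{equation}
where the units $U_\pm$ have the same real value $U_0$ at the origin.

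The non-real points with real $t$ are those with $u\in i\R\setminus\{0\}$. So
we must count the zeros of $\psi(b)=\operatorname{Im}(P\overline R)(ib)$ for
$0<b<b_0$, where $b_0$ is the radius of the disc. These zeros are simple, since
$C_+$ is transversal to $\R\Sigma$. We have
$\psi(b_0)\approx b_0|G(ib_0)|^2>0$, and $\psi'(0)=(P'R-PR')(0)$.

Take the logarithmic derivative of $(P+wR)/(P-wR)$ at $u=0$, where $w^2=\tau$
and $dw/du=0$. By (\ref{pell}),
$$-\frac{2w\,\psi'(0)}{(-\tau)^jU_+U_-}=\frac{2j}{w}+O(1),
\qquad\text{so}\qquad
\psi'(0)=(-\tau)^{j-1}\big(jU_0^2+o(1)\big).$$
Hence the number of zeros is even exactly when $(-\tau)^{j-1}>0$.

\smallskip
Since $\sign\tau_e=\sign\zeta_e$, this proves (\ref{weight}).
\end{proof}

\subsection{Welschinger numbers}\label{secNum}

For a generic real configuration, let
$W(D,\alpha,\beta^\re,\beta^\ima,\bp^\flat,\bp^\sharp)$ be the sum of the
weights of the real curves of type $(D,\alpha,\beta^\re,\beta^\ima)$ through
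$\bp^\sharp$.

Fix a class $D_0$, and consider only classes $D\le D_0$, that is, those with
$D_0-D$ effective. Take disjoint real algebraic arcs $p_i:[0,1]\to F$,
$1\le i\le N$, transversal to $E$ at $p_i(0)\in\R E$, with two properties.
\begin{enumerate}
\item[(i)] For $0\le k\le N$, the configuration
$p_1(0),\dots,p_k(0),p_{k+1}(1),\dots,p_N(1)$ is generic.
\item[(ii)] Let $\bp^\flat$ consist of some points $p_i(0)$ with $i<k$, and let
$\bp^\sharp$ consist of $p_k(\eps)$ and some points $p_i(1)$ with $i>k$. Then
each of the numbers $W$ has the same value at $\eps=1$ as for small $\eps>0$.
\end{enumerate}
Such arcs exist: take generic ones and shorten them in the order
$N,N-1,\dots,1$. A configuration is {\it in CH position} if, for some such
arcs, $\bp^\flat$ consists of points $p_i(0)$ and $\bp^\sharp$ of points
$p_i(1)$ with larger indices. This includes the configurations of
\cite[Section 3.4]{IKS}, where the curves themselves are required not to
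bifurcate for $0<\eps\le1$.

If $Q\le D_0$, then (ii) for the type $(Q,0,2\theta_1,0)$ shows that
\begin{equation}\label{two}
\text{each fiber $Q(p_i(1))$ meets $E$ in two real points.}
\end{equation}

\begin{proposition}\label{indep}
For odd $\alpha,\beta^\re$, the number
$W(D,\alpha,\beta^\re,\beta^\ima,\bp^\flat,\bp^\sharp)$ is the same for all
configurations in CH position.
\end{proposition}

We prove this in section~\ref{secProof}, and write
$W(D,\alpha,\beta^\re,\beta^\ima)$ for the common value.

\begin{proposition}\label{initial}
Let $D$ be real, let $\alpha,\beta^\re$ be odd, and let $n=0$. Curves of type
$(D,\alpha,\beta^\re,\beta^\ima)$ exist exactly in the following cases:
\begin{enumerate}
\item[(1)] $(L,0,\theta_1,0)$, where $L$ is a real special line;
\item[(2)] $(Q,\theta_1,\theta_1,0)$;
\item[(3)] $(D,\alpha,0,0)$, where $DQ=1$, $I\alpha=DE$, and $DL\ge0$ for all
special lines $L$.
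\end{enumerate}
In each case the curve is unique, real, and smooth. Its weight does not depend
on $\bp^\flat$, and it equals $1$ if $\phi=0$ or $\phi=\phi_F$.
\end{proposition}

\begin{proof}
Either $DQ=0$ and $\|\beta\|=1$, which gives (1) and (2), or $DQ=1$ and
$\beta=0$. In the latter case the curve is a section of $\pi$, and the
conditions in (3) are necessary.

Assume these conditions, and take $C=B$, so that $\widetilde C=E$. Let $Z$ be
the sum of the points of $\bp^\flat$, with their orders, and of the points
$b_k$ with $DL_k=1$. By (\ref{classes}), $\deg Z=1+2DX$. Up to a scalar, $Z$ is
the divisor of a unique section of $\cO_E(1)\otimes\pi^*\cO_B(DX)$. By
Lemma~\ref{dict}, the curve exists and is unique. Hence it is real.

The real circle of a real section has degree one over $\R B$, so it does not
lie on a sphere, and thus it lies in $F$. Two real sections in $|D|$ span a
real pencil, almost all of whose members are sections. By Lemma~\ref{phi}, they
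have the same weight. The independence in (2) was noted before (\ref{chi}).
Finally, the open half of a smooth real curve misses $\R\Sigma$, which gives
the last claim.
\end{proof}

The formula of \cite{IKS} also involves pairs $\cD=\{D_1,\conj D_1\}$. These
count unions of two conjugate rational curves that are smooth along $E$, so
that $\alpha=\beta^\re=0$, and that pass through
$n=2(D_1Q+\|\beta^\ima\|-1)$ real points. Both curves contain all these points,
so Lemma~\ref{generic} forces $n=0$. If $\beta^\ima\ne0$, the curves are
therefore special. The pair $\{Q',Q''\}$ is excluded from the formula, and the
only numbers needed are
\begin{equation}\label{pairs}
W(\{L,\overline L\},0,0,\theta_1)=\wt(L\cup\overline L)
=(-1)^{L\overline L+L\circ\,\phi},
\end{equation}
where $L$ is a non-real special line. We put $[\cD]=L+\overline L$ for such a
pair, and $[\cD]=\cD$ for a divisor class.

\subsection{Recursive formula}\label{secRF}

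\begin{theorem}[{\cite[Theorem 1]{IKS}}]\label{main}
Let $D$ be a real divisor class, let $\alpha,\beta^\re$ be odd, and suppose
that
$$I(\alpha+\beta^\re+2\beta^\ima)=DE,\qquad
n=DQ+\|\beta^\re+2\beta^\ima\|-1>0 .$$
Then
\begin{align}
W(D,\alpha,\beta^\re,\beta^\ima)={}&
\sum_{j:\ \beta^\re_j>0}W(D,\alpha+\theta_j,\beta^\re-\theta_j,\beta^\ima)
\notag\\
&+\sum\frac{\chi}{m!}\,\frac{2^{\|\beta^{(0)}\|}}{\beta^{(0)}!}\,(l+1)
\binom{\alpha}{\alpha^{(0)},\dots,\alpha^{(m)}}
\frac{(n-1)!}{n_1!\cdots n_m!}\label{formula}\\
&\qquad\times\prod_{i=1}^m\binom{(\beta^\re)^{(i)}}{\gamma^{(i)}}
W\big(\cD^{(i)},\alpha^{(i)},(\beta^\re)^{(i)},(\beta^\ima)^{(i)}\big).\notag
\end{align}
Here $\chi$ is given by (\ref{chi}); it equals $1$ for $\phi=0$ and for
$\phi=\phi_F$. The second sum runs over integers $l,m\ge0$, sequences
$\alpha^{(0)}\le\alpha$ and $\beta^{(0)}\le\beta^\re$, and ordered lists of
tuples
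$(\cD^{(i)},\alpha^{(i)},(\beta^\re)^{(i)},(\beta^\ima)^{(i)},\gamma^{(i)})$,
$1\le i\le m$. Each tuple is of one of two kinds:
\begin{itemize}
\item $\cD^{(i)}\ne Q$ is a real divisor class,
$\gamma^{(i)}=\theta_j\le(\beta^\re)^{(i)}$ for some odd $j$, and
\begin{gather*}
I(\alpha^{(i)}+(\beta^\re)^{(i)}+2(\beta^\ima)^{(i)})=\cD^{(i)}E,\\
n_i=\cD^{(i)}Q+\|(\beta^\re)^{(i)}+2(\beta^\ima)^{(i)}\|-1\ge0;
\end{gather*}
\item it is $(\{L,\overline L\},0,0,\theta_1,0)$ for a non-real special line
$L$, and $n_i=0$.
\end{itemize}
The lists are subject to the following conditions:
\begin{enumerate}
\item[(a)] $D-E=\sum_{i=1}^m[\cD^{(i)}]+(2l+I\alpha^{(0)}+I\beta^{(0)})Q$;
\item[(b)] $\sum_{i=0}^m\alpha^{(i)}\le\alpha$ and
$\sum_{i=1}^m((\beta^\re)^{(i)}-\gamma^{(i)})=\beta^\re-\beta^{(0)}$;
\item[(c)] the sum of the $(\beta^\ima)^{(i)}$ over the tuples of the first
kind is $\beta^\ima$;
\item[(d)] no tuple with $\alpha^{(i)}=0$ and $n_i=0$ is repeated.
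\end{enumerate}
\end{theorem}

The proof is given in section~\ref{secProof}.

\begin{corollary}\label{cor}
Let $D$ be a real divisor class, and let $\alpha,\beta^\re$ be odd.

(1) If $\beta^\ima\ne0$, then $W(D,\alpha,\beta^\re,\beta^\ima)=0$.

(2) The numbers $W(D,\alpha,\beta^\re,0)$ with $n>0$ satisfy (\ref{formula})
with $(\beta^\ima)^{(i)}=0$ in all tuples of the first kind.

(3) They are determined by this recursion, Proposition~\ref{initial}, and
(\ref{pairs}).

(4) If $DE\ge0$, then $W_\phi(\Sigma,D)=W(D,0,(DE)\theta_1,0)$.
\end{corollary}

\begin{proof}
Every number on the right of (\ref{formula}) involves fewer than $n$ points off
$E$. So (1) follows by induction from Proposition~\ref{initial} and condition
(c), and (2) and (3) are immediate. By Lemma~\ref{generic}, a rational curve in
$|D|$ through $-K_\Sigma D-1$ generic points is transversal to $E$. Hence
$W_\phi(\Sigma,D)=\sum_{k+2l=DE}W(D,0,k\theta_1,l\theta_1)$, and (4) follows
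from (1).
\end{proof}

\begin{remark}
(1) The factor $1/m!$ expresses the factorization by permutations in
\cite{IKS}. The inequality in condition (1e) of \cite[Theorem 1]{IKS} should be
read with $\beta^\re-\beta^{(0)}$ on the right, as in the corollary that
follows it there. It is then a consequence of (b).

(2) The sign $\chi$ is not printed in \cite{IKS}. It is trivial for the two
classes $\phi$ used in the applications, but it is needed for general $\phi$.
For example, present $\Sigma$ as a blown up plane with two conjugate
exceptional curves $E_1,E_2$ meeting $E$. Take $\phi=[E_1]+[E_2]$, and let
$D=E+E_1+E_2$ be the class of a line of the plane. Then $W(D,\theta_1,0,0)=1$.
The only term on the right comes from $\{E_1,E_2\}$, of weight $-1$, and
$\chi=-1$. We claim no novelty for this sign; compare the formulas for general
$\phi$ in \cite[Section 3]{IKS2}.
\end{remark}

\begin{example}
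Let $D=-K_\Sigma=E+Q$. Two applications of (\ref{formula}) give
$W(D,0,\theta_1,0)=2+1+r$ for $\phi=0$, where $r$ is the number of fibers
formed by two real lines minus the number formed by two conjugate lines. If
all $27$ lines are real, then $r=5$ and the invariant is $8$. For a cubic with
two real components, $r=1-4$ and the invariant is $0$. Both values agree with
the table in \cite{IKS}.
\end{example}

\subsection{Proof of Proposition \ref{indep} and Theorem \ref{main}}
\label{secProof}

We use induction on $n$. For $n=0$, Proposition~\ref{indep} is contained in
Proposition~\ref{initial}. Let $n>0$, and take a configuration in CH position.
Let $p_k(1)$ be the point of $\bp^\sharp$ with the smallest index, and let
$\bz$ be the set of the other $n-1$ points. By property (ii), we may replace
$p_k(1)$ by $p_k(\eps)$ with $\eps$ small. The number to be computed is then
the sum of the weights of the real leaves, which we group by roots. The curves
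occurring in the roots are constrained by configurations in CH position with
fewer than $n$ points off $E$, so the induction hypothesis applies to them.

By Lemma~\ref{typeI}, the roots of type (I) give the first sum in
(\ref{formula}).

By Lemma~\ref{signs}, a real root of type (R) contributes only if
$j_1,\dots,j_h$ are odd and $l'+l''$ is even, say $l'+l''=2l$. Fix $l$ and all
the data of the root other than $l',l''$. If $Q',Q''$ are real, there are $l+1$
choices of even $l',l''$, and each contributes $\omega$. If they are conjugate,
then $l'=l''=l$, and this single root contributes $(l+1)\omega$. So the total
is $(l+1)\omega$ in both cases.

It remains to enumerate the other data. List the pieces (R1), the real lines of
$\Lambda$, and the pairs of conjugate lines of $\Lambda$. These are $m$
distinct objects, which can be ordered in $m!$ ways. For a piece (R1) or a real
line, let $\gamma^{(i)}$ record the contact order at the attaching point.
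Condition (a) is then (\ref{total}), and (b) and (c) describe the distribution
of the contacts. Condition (d) says that no line is repeated, by
Proposition~\ref{initial}. Conversely, a tuple with a non-zero number $W$
describes an object of one of these three sorts, since the only vertical
curves outside $|Q|$ are the special lines.

For given numerical data, the points of $\bp^\flat$ can be distributed in
$\binom{\alpha}{\alpha^{(0)},\dots,\alpha^{(m)}}$ ways. The points of $\bz$ can
be distributed among the pieces (R1) and the pieces (R2) of each degree in
$$\frac{(n-1)!}{\beta^{(0)}!\,n_1!\cdots n_m!}$$
ways. By (\ref{two}), each piece (R2) has two possible real attaching points,
which gives the factor $2^{\|\beta^{(0)}\|}$. The attaching point of the $i$-th
object can be chosen in $\binom{(\beta^\re)^{(i)}}{\gamma^{(i)}}$ ways. Finally,
the sum of $\omega$ over the choices of the curves themselves is $\chi$ times
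the product of the numbers $W$.

We obtain the second sum in (\ref{formula}). The right-hand side does not
depend on the configuration, so both statements are proved. \qed

\end{document}
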